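\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the logarithmic threshold law in three-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three particles of finite mass in $\mathbb{R}^3$ interact through nonpositive
pair potentials $V_{12}+\lambda(V_{13}+V_{23})$, with the pair $\{1,2\}$ on the
verge of binding. Gridnev proved that just above the critical coupling the ground
state energy is asymptotic to
$C_0(\lambda-\lambda_{cr})/\ln(\lambda-\lambda_{cr})$. We give a short
self-contained proof. An elementary variational inequality reduces the problem to
a single $\lambda$-independent eigenvector of the zero energy Birman--Schwinger
operator, and the one estimate needed for this vector follows from the Schur
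test. No information about the bound state wave functions is used. The proof
covers all nonpositive potentials in $L^1\cap L^2$ and gives a formula for $C_0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A weakly bound quantum system is much larger than the range of its forces, so
many of its properties do not depend on their shape. Such properties are called
universal \cite{hammer}. A basic example is the law by which a level leaves the
continuum when a coupling constant $\lambda$ passes a critical value
$\lambda_{cr}$. For two particles these laws were classified by Klaus and Simon
\cite{klaus}. The binding energy of the ground state grows like
$(\lambda-\lambda_{cr})^2$ in three dimensions and like
$(\lambda-\lambda_{cr})/|\ln(\lambda-\lambda_{cr})|$ in four.

For three particles in $\mathbb{R}^3$ with no bound pairs, the picture depends on
how many pairs have a zero energy resonance. Two resonant pairs produce the
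infinitely many levels predicted by Efimov \cite{efimov}, see
\cite{yafaev,sobolev} for proofs. With one resonant pair the four-dimensional law
appears, as Gridnev proved in \cite{source}. At a physical level of rigor, the
same logarithm was later found in the motion of $S$-matrix poles \cite{konishi},
and a related one occurs in the effective theory of two-neutron halos
\cite{hongo}.

We write $D(A)$, $\sigma(A)$ and $\sigma_{ess}(A)$ for the domain, spectrum and
essential spectrum of an operator $A$. The symbol $\|\cdot\|$ is the $L^2$ norm
or the operator norm, and scalar products are linear in the second argument. The
relation $a\sim b$ means $a/b\to1$. The letter $C$ stands for finite constants
that may change from line to line.

The Hamiltonian acts in $L^2(\mathbb{R}^6)$ and reads
\begin{equation}\label{hami}
H(\lambda)=H_0+v_{12}+\lambda(v_{13}+v_{23}).
\end{equation}
Here $H_0$ is the kinetic energy of three particles with masses
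$m_i\in(0,\infty)$ in the center of mass frame, and $v_{ik}$ multiplies by
$V_{ik}(r_i-r_k)$. Throughout the paper
\begin{equation}\label{restr}
V_{ik}\le0,\qquad V_{ik}\in L^1(\mathbb{R}^3)\cap L^2(\mathbb{R}^3),\qquad
V_{13},V_{23}\ \text{are not both zero},
\end{equation}
and the pair $\{1,2\}$ is resonant in the sense that
\begin{equation}\label{reso}
H_0+v_{12}\ge0,\qquad
H_0+(1+\varepsilon)v_{12}\ngeq0\quad\text{for all }\varepsilon>0.
\end{equation}
These conditions are weaker than those of \cite{source}, where $V_{12}$ decays
exponentially and $V_{13},V_{23}$ satisfy a moment condition. We put
$E(\lambda):=\inf\sigma(H(\lambda))$ and
\begin{equation}
\lambda_{cr}:=\max\{\lambda\,|\,H(\lambda)\ge0\},\qquad
\tilde\lambda:=\max\{\lambda\,|\,H_0+\lambda v_{i3}\ge0\text{ for }i=1,2\}.
\end{equation}

The only earlier proof of the logarithmic law known to us is that of
\cite{source}. It integrates the Feynman--Hellmann formula for $dE/d\lambda$, and
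so it needs the ground states $\psi_\lambda$ uniformly as
$\lambda\searrow\lambda_{cr}$. It rests on the total spreading of $\psi_\lambda$
\cite{gr1}, on the determination of their limiting shape \cite{gr2}, and on
further uniform $L^1$ and trace ideal estimates.

Our proof needs none of this. The Birman--Schwinger operator is monotone in the
energy. By Lemma~\ref{lem:var}, monotonicity and a spectral gap make first order
perturbation theory correct to leading order, even if the first order term is far
smaller than the norm of the perturbation. It is therefore enough to compute one
expectation value in one fixed vector. This takes a single weighted estimate,
Lemma~\ref{lem:X}(b), and dominated convergence.

Several ingredients are borrowed, though we prove them again. The operator matrix
$K(z)$ below, and its treatment by the theorems of Weyl and Perron--Frobenius,
come from \cite{source}. Momentum weights that commute with the diagonal part of
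the Faddeev equations are used in \cite{gr1,gr2}. There the exponents are smaller
than one; we take the endpoint exponent, so that one weight serves all three
pairs. The integral that produces the logarithm also occurs in \cite{gr2}. The
two-body expansion (\ref{t}), the kernel (\ref{kernel}) and the computation in
Lemma~\ref{lem:gap} are standard, see \cite{klaus,yafaev,sobolev}.
Lemma~\ref{lem:var} is a variant of Temple's inequality \cite{temple}.

\section{Main Result}\label{sec:2}

The following statement contains Theorem~1 of \cite{source}.

\begin{theorem}\label{th:main}
Under the conditions (\ref{restr}), (\ref{reso}) there is $C_0\in(0,\infty)$ such
that for $\lambda\searrow\lambda_{cr}$
\begin{equation}\label{main}
E(\lambda)=C_0\frac{\lambda-\lambda_{cr}}{\ln(\lambda-\lambda_{cr})}
+o\left(\frac{\lambda-\lambda_{cr}}{|\ln(\lambda-\lambda_{cr})|}\right).
\end{equation}
\end{theorem}

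Label the pairs $\{1,2\},\{1,3\},\{2,3\}$ by $j=0,1,2$ and set
$w_0:=|v_{12}|^{1/2}$, $w_1:=|v_{13}|^{1/2}$, $w_2:=|v_{23}|^{1/2}$. With
$J\psi:=(w_1\psi,w_2\psi)$ we have $H(\lambda)=H_0+v_{12}-\lambda J^*J$. For
$z>0$ define
\begin{equation}
R_0(z):=(H_0+z)^{-1},\qquad R(z):=(H_0+v_{12}+z)^{-1},\qquad K(z):=JR(z)J^*.
\end{equation}
By (\ref{restr}), $w_j$ maps the Sobolev space $\mathcal{H}^1$ boundedly into
$L^2$, and hence $L^2$ into $\mathcal{H}^{-1}$. Both resolvents map
$\mathcal{H}^{-1}$ into $\mathcal{H}^1$. All products of these operators are
understood in this sense. Thus $K(z)$ is a bounded nonnegative operator on
$L^2(\mathbb{R}^6)\oplus L^2(\mathbb{R}^6)$, smooth and nonincreasing in $z>0$.
The Birman--Schwinger principle states that for $\lambda,z>0$
\begin{equation}\label{BS}
H(\lambda)+z\ge0\quad\Longleftrightarrow\quad\lambda\|K(z)\|\le1.
\end{equation}
Indeed, both sides say that $\lambda\|JR(z)^{1/2}\|^2\le1$.

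We derive Theorem~\ref{th:main} from the next lemma and from Theorem~\ref{th:K},
which is proved in Sec.~\ref{sec:3}.

\begin{lemma}\label{lem:var}
Let $A\ge B\ge0$ be bounded operators. Suppose that $\|A\|$ is a simple
eigenvalue of $A$ with normalized eigenvector $f$, and that the rest of
$\sigma(A)$ lies in $[0,\|A\|-\gamma]$ with $\gamma>0$. Then $d:=(f,(A-B)f)$
satisfies
\begin{equation}
\frac{d}{1+\|A-B\|/\gamma}\le\|A\|-\|B\|\le d.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is $\|B\|\ge(f,Bf)$. Put $S:=(A-B)^{1/2}$. For a unit vector $h$
let $\tau:=\|f-(h,f)h\|$. Then $\tau^2=1-|(h,f)|^2$, so
$\gamma\tau^2\le\|A\|-(h,Ah)$. By the triangle and Cauchy--Schwarz inequalities
\begin{align*}
d=\|Sf\|^2\le\bigl(\|Sh\|+\|S\|\tau\bigr)^2
&\le\bigl(1+\|S\|^2/\gamma\bigr)\bigl(\|Sh\|^2+\gamma\tau^2\bigr)\\
&\le\bigl(1+\|A-B\|/\gamma\bigr)\bigl(\|A\|-(h,Bh)\bigr).
\end{align*}
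Take the infimum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:K}, $K(z)$ has a norm limit $K(0)$ as $z\searrow0$, and
$\|K(0)\|=1/\lambda_{cr}$ is a simple isolated eigenvalue of $K(0)$. Its
normalized eigenvector $f$ satisfies
\[
-\frac{d}{dz}(f,K(z)f)=\|R(z)J^*f\|^2\sim\Gamma|\ln z|
\]
with $\Gamma\in(0,\infty)$. Lemma~\ref{lem:var} with $A=K(0)$, $B=K(z)$ and an
integration over $(0,z)$ give
\begin{equation}\label{normK}
\lambda_{cr}^{-1}-\|K(z)\|\sim\bigl(f,[K(0)-K(z)]f\bigr)\sim\Gamma z|\ln z|.
\end{equation}

Now let $\delta:=\lambda-\lambda_{cr}>0$ and $z:=-E(\lambda)>0$. The function $E$
is finite and concave, hence continuous, so $z\to0$ as $\delta\to0$. By
(\ref{BS}), $z$ is the least positive number with $\lambda\|K(z)\|\le1$. By
continuity $\|K(z)\|=1/\lambda$, and (\ref{normK}) becomes
$\delta\sim\lambda_{cr}^2\Gamma z|\ln z|$. Taking logarithms gives
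$\ln\delta\sim\ln z$. Therefore $z\sim C_0\delta/|\ln\delta|$ with
$C_0=(\lambda_{cr}^2\Gamma)^{-1}$.
\end{proof}

The main technical result of \cite{source}, Theorem~3 there, now follows in a few
lines.

\begin{theorem}\label{th:pot}
Let $H(\lambda)\psi_\lambda=E(\lambda)\psi_\lambda$ with $\|\psi_\lambda\|=1$.
Then $\bigl|\ln|E(\lambda)|\bigr|\,\|J\psi_\lambda\|^2\to C_0$ as
$\lambda\searrow\lambda_{cr}$.
\end{theorem}

\begin{proof}
Let $\delta=\lambda-\lambda_{cr}$. Using $\psi_\lambda$ as a trial function for
$H(\lambda-\delta)\ge0$ and for $H(\lambda+\delta)$, we get
\[
-E(\lambda)\le\delta\|J\psi_\lambda\|^2\le E(\lambda)-E(\lambda+\delta).
\]
By (\ref{main}) both bounds are asymptotic to $C_0\delta/|\ln\delta|$, and
$\ln|E(\lambda)|\sim\ln\delta$.
\end{proof}

\section{Asymptotics of the Birman--Schwinger Operator}\label{sec:3}

We use two textbook theorems \cite{reed}. By Weyl's theorem, a compact
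self-adjoint perturbation does not change the essential spectrum. The
Perron--Frobenius theorem (Theorem~XIII.43 in \cite{reed}) concerns a bounded
operator $A\ge0$ on an $L^2$ space that maps nonzero nonnegative functions to
a.e.\ positive ones. It says that if $\|A\|$ is an eigenvalue, then it is simple
and has an a.e.\ positive eigenfunction.

For each pair $j$ choose Jacobi coordinates $x_j,y_j\in\mathbb{R}^3$, with $x_j$
proportional to the separation of the pair and $H_0=-\Delta_{x_j}-\Delta_{y_j}$.
Then $w_j$ is a function of $x_j$ and lies in
$L^2(\mathbb{R}^3)\cap L^4(\mathbb{R}^3)$. For $\kappa\ge0$ the two-body operator
$b_j(\kappa):=w_j(-\Delta+\kappa^2)^{-1}w_j$ on $L^2(\mathbb{R}^3)$ has the
kernel
\[
w_j(x)\,\frac{e^{-\kappa|x-x'|}}{4\pi|x-x'|}\,w_j(x').
\]
It is nonnegative and nonincreasing in $\kappa$. It is Hilbert--Schmidt, because
$w_j^2\in L^1\cap L^2$ and $|x|^{-2}\in L^1+L^\infty$. Dominated convergence in
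the Hilbert--Schmidt norm shows that $b_j(\kappa)$ is continuous, tends to zero
as $\kappa\to\infty$, and satisfies
\begin{equation}\label{b}
\kappa^{-1}\bigl[b_j(0)-b_j(\kappa)\bigr]\to(4\pi)^{-1}(w_j,\cdot\,)\,w_j
\qquad(\kappa\searrow0).
\end{equation}
If $w_j\ne0$, then $\beta_j:=\|b_j(0)\|$ is a simple isolated eigenvalue of
$b_j(0)$ with a normalized eigenfunction $\phi_j\ge0$, by the Perron--Frobenius
theorem on $L^2(\{w_j>0\})$. We set $a_j:=(w_j,\phi_j)^2/(4\pi)>0$.

The Birman--Schwinger principle for a single pair gives $\beta_0=1$ and
$\max(\beta_1,\beta_2)=1/\tilde\lambda$. By (\ref{b}) and Lemma~\ref{lem:var},
$1-\|b_0(\kappa)\|\sim a_0\kappa$ as $\kappa\searrow0$. By norm continuity, the
top eigenprojection of $b_0(\kappa)$ tends to $(\phi_0,\cdot\,)\phi_0$, while the
rest of the spectrum stays away from $1$. Since $b_0(\kappa)$ is nonincreasing,
$t(\kappa):=[1-b_0(\kappa)]^{-1}$ exists for all $\kappa>0$, and
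\begin{equation}\label{t}
\|t(\kappa)\|\le C(1+\kappa^{-1}),\qquad
\lim_{\kappa\searrow0}\kappa\,t(\kappa)=a_0^{-1}(\phi_0,\cdot\,)\phi_0
\quad\text{in norm}.
\end{equation}

The three-body input used in Sec.~\ref{sec:2} is the following.

\begin{theorem}\label{th:K}
(i) $K(z)$ has a norm limit $K(0)$ as $z\searrow0$, and
$\mu:=\|K(0)\|=1/\lambda_{cr}$.

(ii) $\mu$ is a simple isolated eigenvalue of $K(0)$, with a normalized
eigenvector $f=(f_1,f_2)$ such that $f_1,f_2\ge0$.

(iii) There is $\Gamma\in(0,\infty)$ such that
$\|R(z)J^*f\|^2\sim\Gamma|\ln z|$ as $z\searrow0$.
\end{theorem}

The proof is carried out in momentum space. The momentum $P\in\mathbb{R}^6$ has
components $(q_j,p_j)$ conjugate to $(x_j,y_j)$. For $j\ne l$ one has
$p_l=cp_j+sq_j$, where $c^2+s^2=1$ and $0<|s|<1$. For instance, for the pairs $0$
and $1$ one finds $c^2=m_2m_3/[(m_1+m_2)(m_1+m_3)]$. So $(p_j,p_l)$ can serve as
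coordinates, and
\begin{equation}\label{P}
dP=|s|^{-3}dp_j\,dp_l,\qquad
P^2=\frac{p_j^2+p_l^2-2c\,p_j\cdot p_l}{s^2}\ge\max(p_j^2,p_l^2).
\end{equation}
For $h\in L^2(\mathbb{R}^6)$ let $\hat h(x_j,p_j)$ be its unitary Fourier
transform in $y_j$. We write $\hat h(p_j)\in L^2(\mathbb{R}^3)$ for this function
of $x_j$; the argument shows which pair is meant. The full Fourier transform of
$w_jh$ is
\begin{equation}\label{FT}
\mathcal{F}(w_jh)(P)=(2\pi)^{-3/2}\int e^{-iq_j\cdot x_j}w_j(x_j)
\hat h(x_j,p_j)\,dx_j,\qquad
|\mathcal{F}(w_jh)(P)|\le C\|\hat h(p_j)\|.
\end{equation}

For $z\ge0$ and $j,l\in\{0,1,2\}$ define $X_{jl}(z)=w_jR_0(z)w_l$ by
\begin{equation}\label{X}
(h,X_{jl}(z)h')=\int\frac{\overline{\mathcal{F}(w_jh)}\;\mathcal{F}(w_lh')}
{P^2+z}\,dP.
\end{equation}
The operator $X_{jj}(z)$ acts on $\hat h(p_j)$ as $b_j((p_j^2+z)^{1/2})$. So by
the Cauchy--Schwarz inequality (\ref{X}) converges absolutely, and
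\begin{equation}\label{Xnorm}
\|X_{jl}(z)\|^2\le\|b_j(\sqrt z)\|\,\|b_l(\sqrt z)\|.
\end{equation}
By dominated convergence $X_{jl}(z)\to X_{jl}(0)$ weakly as $z\searrow0$. In
position space the kernel of $X_{jl}(z)$ is the free Green function multiplied by
$w_j$ and $w_l$. For all $z\ge0$ it is nonnegative, and it is strictly positive
on $\{w_j>0\}\times\{w_l>0\}$.

\begin{lemma}\label{lem:X}
Let $j\ne l$.

(a) $X_{jl}(0)$ is compact, and $X_{jl}(z)\to X_{jl}(0)$ in norm as $z\searrow0$.

(b) The operators $|p_j|^{-1}X_{jl}(z)$ are bounded uniformly in $z\ge0$.

(c) If $h\in D(|p_l|^{-1})$, then $(z,p_j)\mapsto[X_{jl}(z)h]^\wedge(p_j)$ is a
bounded continuous map from $[0,\infty)\times\mathbb{R}^3$ to
$L^2(\mathbb{R}^3)$.
\end{lemma}

\begin{proof}
By (\ref{P})--(\ref{X}), with $q_j,q_l$ regarded as linear functions of
$p_j,p_l$,
\begin{equation}\label{kernel}
[X_{jl}(z)h]^\wedge(x_j,p_j)=\frac{w_j(x_j)}{(2\pi|s|)^3}\iint
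\frac{e^{i(q_j\cdot x_j-q_l\cdot x_l)}}{P^2+z}\,w_l(x_l)\,\hat h(x_l,p_l)
\,dx_l\,dp_l.
\end{equation}

(a) By (\ref{kernel}), the squared Hilbert--Schmidt norm of
$X_{jl}(0)-X_{jl}(z)$ is a constant times
\[
\int_{\mathbb{R}^6}\frac{z^2\,dP}{|P|^4(P^2+z)^2}=Cz.
\]
This gives the norm convergence. It also gives compactness, because
$\|X_{jl}(z)\|\to0$ as $z\to\infty$ by (\ref{Xnorm}).

(b) From (\ref{P}) and (\ref{kernel}),
\[
|p_j|^{-1}\bigl\|[X_{jl}(z)h]^\wedge(p_j)\bigr\|
\le C\int k(p_j,p_l)\|\hat h(p_l)\|\,dp_l,\qquad
k(p,p'):=\frac1{|p|(p^2+p'^2)}.
\]
The integrals $\int_0^\infty r^{\pm1/2}(1+r^2)^{-1}dr$ converge, so by scaling
\[
\int k(p,p')|p'|^{-3/2}dp'=C|p|^{-3/2},\qquad
\int k(p,p')|p|^{-3/2}dp=C|p'|^{-3/2}.
\]
By the Schur test, $k$ is the kernel of a bounded operator on
$L^2(\mathbb{R}^3)$.

(c) For $p_l\ne0$ the integrand in (\ref{kernel}) is continuous in $(z,p_j)$. Its
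modulus is at most $w_l|\hat h|/p_l^2$, and
\[
\iint\frac{w_l|\hat h|}{p_l^2}\,dx_l\,dp_l\le\|w_l\|\,
\bigl\|(1+|p_l|^{-1})h\bigr\|
\left[\int_{\mathbb{R}^3}\frac{dp}{(|p|+p^2)^2}\right]^{1/2}<\infty.
\]
Hence (\ref{kernel}) is continuous in $(z,p_j)$ for each $x_j$ and is bounded in
modulus by $Cw_j(x_j)$. Since $w_j\in L^2(\mathbb{R}^3)$, dominated convergence
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:K}]
(i) The operator $H_0+v_{12}$ is the sum of the commuting nonnegative operators
$-\Delta_{x_0}-w_0^2$ and $p_0^2$. Hence for $0<z'<z$
\[
0\le R(z')-R(z)=(z-z')R(z')R(z)\le\frac{z}{p_0^2(p_0^2+z)}.
\]
Let $j\in\{1,2\}$, and take $h$ in the dense set where $w_jh\in L^2$. Using
(\ref{FT}) and the coordinates $(p_0,p_j)$ we get
\[
\bigl(w_jh,[R(z')-R(z)]w_jh\bigr)
\le C\|h\|^2\int_{\mathbb{R}^3}\frac{z\,dp_0}{p_0^2(p_0^2+z)}
\le C\sqrt z\,\|h\|^2.
\]
This bounds the diagonal entries of the nonnegative matrix $K(z')-K(z)$, so its
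norm is at most $C\sqrt z$. The norm limit $K(0)$ therefore exists, and
$\mu=1/\lambda_{cr}$ follows from (\ref{BS}).

(ii) For $z>0$ we have $\|X_{00}(z)\|<1$. So
$T(z):=[1-X_{00}(z)]^{-1}=\sum_{n\ge0}X_{00}(z)^n$ exists and preserves
positivity. It acts on $\hat h(p_0)$ as $t((p_0^2+z)^{1/2})$. The resolvent
identity reads
\begin{equation}\label{res}
R(z)=R_0(z)+R_0(z)w_0T(z)w_0R_0(z).
\end{equation}
Thus $K_{jl}(z)=X_{jl}(z)+X_{j0}(z)T(z)X_{0l}(z)$ for $j,l\in\{1,2\}$. By
(\ref{t}), $\|T(z)h\|\le C\|(1+|p_0|^{-1})h\|$, so Lemma~\ref{lem:X}(b) shows
that the operators $T(z)X_{0l}(z)$ are uniformly bounded. Along some sequence
$z\searrow0$ they converge weakly to bounded positivity preserving operators
$Y_l$. With Lemma~\ref{lem:X}(a) we obtain
\begin{equation}\label{K0}
K_{jl}(0)=X_{jl}(0)+X_{j0}(0)Y_l.
\end{equation}

By Lemma~\ref{lem:X}(a) again, $K(0)$ differs from $X_{11}(0)\oplus X_{22}(0)$ by
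a compact operator. Hence $\sigma_{ess}(K(0))\subseteq[0,1/\tilde\lambda]$.
Lemma~\ref{lem:gap} below says that $\mu>1/\tilde\lambda$, so $\mu$ is an
isolated eigenvalue. The operator $K(0)$ vanishes on the orthogonal complement of
$L^2(\{w_1>0\})\oplus L^2(\{w_2>0\})$. On that subspace the Perron--Frobenius
theorem applies by (\ref{K0}), which proves (ii).

(iii) For $\{j,l\}=\{1,2\}$, Eq.~(\ref{K0}) turns $K(0)f=\mu f$ into
\[
[\mu-X_{jj}(0)]f_j=X_{jl}(0)f_l+X_{j0}(0)(Y_1f_1+Y_2f_2).
\]
The right-hand side lies in $D(|p_j|^{-1})$ by Lemma~\ref{lem:X}(b). The operator
on the left acts on $\hat f_j(p_j)$ as $\mu-b_j(|p_j|)\ge\mu-\beta_j>0$.
Therefore
\begin{equation}\label{decay}
f_j\in D(|p_j|^{-1})\qquad(j=1,2).
\end{equation}

Put $\Phi_z:=X_{01}(z)f_1+X_{02}(z)f_2$. By (\ref{res}),
\begin{equation}\label{three}
R(z)J^*f=R_0(z)w_1f_1+R_0(z)w_2f_2+R_0(z)w_0T(z)\Phi_z.
\end{equation}
In $\mathbb{R}^3$ the operator $(-\Delta+\kappa^2)^{-2}$ has the kernel
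$e^{-\kappa|x-x'|}/(8\pi\kappa)$. Hence for $j=0,1,2$
\begin{equation}\label{square}
\|R_0(z)w_jh\|^2=\int
\frac{\bigl(\hat h(p_j),n_j(\kappa)\hat h(p_j)\bigr)}{8\pi\kappa}\,dp_j,
\qquad\kappa=(p_j^2+z)^{1/2},
\end{equation}
where $n_j(\kappa)$ has the kernel $w_j(x)e^{-\kappa|x-x'|}w_j(x')$. Its
Hilbert--Schmidt norm is at most $\|w_j\|^2$, and in this norm
$n_j(\kappa)\to(w_j,\cdot\,)w_j$ as $\kappa\to0$. By (\ref{decay}) and
(\ref{square}), the first two terms in (\ref{three}) are bounded in norm
uniformly in $z$.

The squared norm of the third term is $\int\kappa^{-3}Q(z,p_0)\,dp_0$, where
$\kappa=(p_0^2+z)^{1/2}$ and
\[
Q(z,p_0):=\frac1{8\pi}\bigl(\kappa t(\kappa)\hat\Phi_z(p_0),\,
n_0(\kappa)\,\kappa t(\kappa)\hat\Phi_z(p_0)\bigr).
\]
By (\ref{t}), (\ref{decay}) and Lemma~\ref{lem:X}(c),
\[
Q(z,p_0)\to Q_0:=\frac{|(\phi_0,\hat\Phi_0(0))|^2}{2a_0}
\qquad\text{as }(z,p_0)\to(0,0).
\]
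Fix $\rho>0$. By (\ref{t}), the region $|p_0|\ge\rho$ contributes at most
$C_\rho\|\Phi_z\|^2=O(1)$ to the integral. On the remaining ball
\begin{equation}\label{log}
\int_{|p_0|<\rho}\frac{dp_0}{(p_0^2+z)^{3/2}}=2\pi|\ln z|+O(1).
\end{equation}
Letting first $z\to0$ and then $\rho\to0$, we find
$\|R(z)J^*f\|^2/|\ln z|\to\Gamma:=2\pi Q_0<\infty$.

To see that $\Gamma>0$, consider $g(y_0):=\int\phi_0(x_0)\Phi_0(x_0,y_0)\,dx_0$.
This function lies in $L^2(\mathbb{R}^3)$ and is a.e.\ positive, since $\Phi_0>0$
wherever $w_0>0$. Its Fourier transform $(\phi_0,\hat\Phi_0(p_0))$ is bounded and
continuous. Apply Parseval's identity to $g$ and $e^{-\varepsilon y_0^2}$ and let
$\varepsilon\searrow0$. Monotone convergence gives
\begin{equation}\label{pos}
(\phi_0,\hat\Phi_0(0))=(2\pi)^{-3/2}\int g(y_0)\,dy_0>0,
\end{equation}
so $\Gamma>0$.
\end{proof}

\begin{remark}
Let $u(x):=(w_0,\phi_0)^{-1}\int|x-x'|^{-1}w_0(x')\phi_0(x')\,dx'$. This is the
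resonance function of the pair $\{1,2\}$: it solves $-\Delta u=w_0^2u$ and
$\int w_0^2u=4\pi$. The zero energy Green function of $H_0$, integrated over
$y_0$, equals $(4\pi|x_0-x_0'|)^{-1}$. So the integral in (\ref{pos}) is
$(4\pi)^{-1}(w_0,\phi_0)\int uJ^*f$, and $C_0=(\lambda_{cr}^2\Gamma)^{-1}$ takes
the form
\begin{equation}
C_0=\frac{32\pi^3}{\lambda_{cr}^2}
\left[\int_{\mathbb{R}^6}u(x_0)\,(w_1f_1+w_2f_2)\,dx_0\,dy_0\right]^{-2}.
\end{equation}
\end{remark}

\begin{remark}
The likeness to two particles in four dimensions, noted in \cite{source}, can be
read off from (\ref{log}). Since
$\kappa^{-3}=\frac2\pi\int_{\mathbb{R}}(q^2+\kappa^2)^{-2}dq$, the integral
(\ref{log}) is a multiple of the integral of $(q^2+p_0^2+z)^{-2}$ over a cylinder
in $\mathbb{R}^4$. The resonant pair supplies one momentum variable and the third
particle supplies three.
\end{remark}

The last lemma is part of the setting in \cite{source}, where it is quoted from
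\cite{gr1}. We include a proof, which does not use Theorem~\ref{th:K}.

\begin{lemma}\label{lem:gap}
$\lambda_{cr}<\tilde\lambda$.
\end{lemma}

\begin{proof}
We must show that $H(\tilde\lambda)\ngeq0$. We may assume
$\tilde\lambda=1/\beta_1$. After absorbing $\tilde\lambda^{1/2}$ into $w_1$ we
have $\beta_0=\beta_1=1$, and it is enough to rule out $H_0-w_0^2-w_1^2\ge0$. If
this held, the Birman--Schwinger principle would give
$(X_{jl}(z))_{j,l=0,1}\le1$ for all $z>0$, and hence for $z=0$. That is, for all
$h_0,h_1$
\begin{equation}\label{contra}
2\,\mathrm{Re}\,(h_0,X_{01}(0)h_1)\le
\sum_{j=0,1}\bigl(h_j,[1-X_{jj}(0)]h_j\bigr).
\end{equation}
Fix $L>1$. Take $\hat h_j(p_j)=a_j^{-1/2}|p_j|^{-2}\phi_j$ for
$\varepsilon\le|p_j|\le L\varepsilon$, and $\hat h_j(p_j)=0$ otherwise. By
(\ref{b}), each term on the right of (\ref{contra}) tends to $4\pi\ln L$ as
$\varepsilon\to0$.

On the left, insert (\ref{kernel}) and substitute $p_0=\varepsilon p$,
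$p_1=\varepsilon p'$. The exponential tends to $1$, $w_j\phi_j\in L^1$, and
$a_j^{-1/2}(w_j,\phi_j)=\sqrt{4\pi}$. So $(h_0,X_{01}(0)h_1)$ tends to
\begin{align*}
\frac1{2\pi^2|s|}\iint_{1\le|p|,|p'|\le L}
\frac{dp\,dp'}{p^2p'^2(p^2+p'^2-2c\,p\cdot p')}
&\ge\frac8{|s|}\int_1^L\!\!\int_1^L\frac{dr\,dr'}{r^2+r'^2}\\
&=\frac{16}{|s|}\int_1^L\Bigl(\frac\pi4-\arctan\frac1r\Bigr)\frac{dr}r,
\end{align*}
where we applied Jensen's inequality to the angular average. Since
$\arctan(1/r)\le1/r$, (\ref{contra}) yields $4\pi\ln L-16\le4\pi|s|\ln L$. This
fails for large $L$, because $|s|<1$.
\end{proof}

\end{document}
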